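\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Theorem 6.2}
\newtheorem*{mainB}{Theorem 6.3}
\newtheorem*{mainC}{Corollary 6.4}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Sections of fibrations with 3-manifold fibers]
{Sections of fibrations with 3-manifold fibers over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whitney showed how to select a point continuously from each curve of a continuous family. We prove the local form of this theorem for compact 3-manifolds, with no restriction on the metric space of parameters. As a consequence, every topologically regular mapping with compact 3-manifold fibers is a Hurewicz fibration. This solves the Hurewicz Fibration Problem in dimension three.
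\end{abstract}

\maketitle

\section{Introduction}

A theorem of Whitney from 1933 \cite{Wh} selects a point continuously from each curve of a continuous family. Brodsky, Chigogidze and Shchepin \cite{BCS} set out to do the same, locally, for 3-manifolds, and succeeded for families parametrized by a compact ANR. In this paper the statement is proved for all families.

A surjection $p\colon E\to B$ of metric spaces is \emph{topologically regular} (\emph{completely regular} in \cite{DH}) if, for every $b\in B$ and $\varepsilon>0$, each fiber over a point sufficiently near $b$ is the image of $p^{-1}(b)$ under a homeomorphism moving points by less than $\varepsilon$. The basic example lies over the space $[M]$ of all copies of a compact manifold $M$ in the Hilbert cube $I^\infty$, with the Fr\'echet metric. Its fiber over a copy of $M$ is that copy.

Over a finite-dimensional base, a regular mapping with compact manifold fibers is locally trivial \cite{DH,Ha,EK}. The proof uses Michael's selection theorem \cite{Mi}, in which some control is lost with each dimension of the base. Shchepin's Conjecture (see \cite{BCS}) asks for local triviality over infinite-dimensional bases when the fiber has low dimension. Over such bases two weaker properties are already in question. One is the existence of local sections. The other is the subject of the following problem \cite[Section 6]{Dr}.

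\smallskip
\noindent{\bf Hurewicz Fibration Problem.}
{\it Must a topologically regular mapping with manifold fibers be a Hurewicz fibration?}
\smallskip

For 3-dimensional fibers, the strongest earlier results on sections known to us are \cite[Theorem 5.3]{BCS} and \cite[Theorem 3.3]{BCS2}. They assume that $B$ is a compact ANR, so they do not apply to $[M]$. We remove both assumptions.

\begin{mainA}
Suppose that $p\colon E\to B$ is a topologically regular mapping of metric spaces whose fibers are compact 3-manifolds, possibly with boundary. Then each section of $p$ defined on a closed subset of $B$ extends to a neighborhood of that subset.
\end{mainA}

In particular, a point can be selected continuously on a neighborhood of any element of $[M]$, for every compact 3-manifold $M$.

\begin{mainB}
Every topologically regular mapping of metric spaces with compact 3-manifold fibers is a Hurewicz fibration.
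\end{mainB}

We do not assert that $p$ is locally trivial. However, a theorem of Toru\'nczyk and West turns Theorem 6.2 into a stable form of that conclusion.

\begin{mainC}
If $p\colon E\to B$ is a topologically regular mapping of compacta with 3-manifold fibers, then $E\times I^\infty\to B$ is a locally trivial bundle.
\end{mainC}

A Serre fibration of $LC^2$-compacta whose fibers are all homeomorphic to one compact 3-manifold is topologically regular, by \cite{Ha} and the Poincar\'e Conjecture (see \cite{BCS2}). So the three statements apply to these fibrations as well.

The proof does not approximate the base by polyhedra. It starts from the fact that the fundamental groupoids of the fibers of an open subset of $E$ form a sheaf over any base (Section 2). In Section 3 the Kan--Thurston construction produces a closed set with small components, a kind of Antoine necklace. For a cover of a small part of $E$ by the complement and a neighborhood of the necklace, a section of the homotopy pushout of the groupoid sheaves gives an approximate section of $p$. The difficulty is to find a section of this pushout. Over an infinite-dimensional base, a sheaf of spaces may have contractible stalks and no sections.

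We overcome this by separating the two sets of the cover by closed surfaces. The main technical result, Theorem 5.3, says that the sheaf of all such surfaces is itself contractible. It is proved by induction on Euler characteristic, using the 3-dimensional topology collected in Section 4. The lattice property of incompressible surfaces used there follows the idea of Pardon's proof of the Hilbert--Smith Conjecture in dimension three \cite{Pa}. For a single manifold, related contractibility theorems are known for Kakimizu complexes \cite{PS,PYZC}. The induction adapts to sheaves the familiar ``bad simplex'' argument (see \cite{HV}) and the proof of Quillen's Theorem A \cite{Qu}.

We now fix notation. Until Theorem 6.2, $p\colon E\to B$ is a topologically regular mapping whose fibers $M_b=p^{-1}(b)$ are homeomorphic to a closed 3-manifold $M$. Such a mapping is open and perfect. We embed $E$ isometrically in a Banach space $H$. For $b'$ near $b$, a \emph{transport} is a homeomorphism $M_b\to M_{b'}$ close to the inclusion $M_b\subset H$. The fiber over $b$ of a space $Z$ over $B$ is denoted by $Z_b$.

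A \emph{control function} is a positive continuous function on $B$. When we work in $M_b$, control functions are evaluated at $b$. By paracompactness, a requirement that holds locally on $B$ for all sufficiently small constants holds for some control function. A \emph{$\delta$-section} is a mapping $s\colon B\to H$ with $\dist(s(b),M_b)<\delta(b)$ for all $b$.

Balls and spheres have dimensions 3 and 2. All submanifolds are tame, so piecewise linear general position is available. A 3-manifold is \emph{irreducible} if each sphere in its interior bounds a ball in it. A space is \emph{aspheric} if $\pi_i=0$ for $i\ge2$ at every base point. Irreducible submanifolds of $\R^3$ are aspheric by the Sphere Theorem.

\section{Local properties of regular mappings}

\begin{defin}
Let $\theta$ be a control function. A set $A\subset E$ is \emph{$\theta$-fine} if every component of every $A_b$ has diameter less than $\theta(b)$.
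\end{defin}

\begin{lem}\label{fine}
Let $A\subset E$ be closed.
\begin{itemize}
\item[(a)] If $A$ is $\theta$-fine, it has a closed $\theta$-fine neighborhood.
\item[(b)] If $A$ is $\theta$-fine, there is a control function $d$ such that $A\cup A'$ is $\theta$-fine for every closed $d$-fine set $A'$.
\item[(c)] Let $A'\supset A$ be closed. If each $A_b$ is nonempty and lies in one component of $A'_b$, then the union of these components is closed.
\item[(d)] If $A$ has nonempty fibers and lies in an open set $U$ with connected fibers, there is a closed set $J$ with connected fibers such that $A\subset J\subset U$.
\end{itemize}
\end{lem}

\begin{proof}
If $b_n\to b$, any sequence of continua in $M_{b_n}$ has a subsequence converging in the Hausdorff metric to a continuum in $M_b$. This proves (c). It also shows that $\{x\mid\dist(x,A)\le\varepsilon(p(x))\}$ satisfies (a) for a sufficiently small control function $\varepsilon$.

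For (b), take a neighborhood $F$ as in (a), and choose $d<\theta$ with $d(b)<\dist(A_b,M_b\setminus\Int F)$. A continuum in $A_b\cup A'_b$ which meets $A$ and leaves $F$ contains, by boundary bumping, a subcontinuum of $A'_b$ of diameter greater than $d$. So every continuum in $A_b\cup A'_b$ lies in $F$ or in $A'$.

For (d), choose a continuum $K\subset U_b$ which is a neighborhood of $A_b$ in $M_b$, and a closed neighborhood $K'\subset U$ of $K$ in $E$. For $b'$ near $b$, a transport of $K$ is a continuum in $K'$ containing $A_{b'}$. Restrict the sets $K'$ over the members of a sufficiently fine locally finite closed cover of $B$, take their union, and apply (c).
\end{proof}

By regularity there are control functions $\delta_1>\delta_2>\cdots$, with $\delta_n<2^{-n}$, such that each subset of $M_b$ of diameter at most $\delta_n(b)$ lies in the interior of a ball of diameter less than $2^{-n}$. Put $\Omega(b,\delta_{n+1}(b))=2^{-n}$ and $\Omega(b,r)=\infty$ for $r\ge\delta_1(b)$, and interpolate monotonically. This gives a continuous function $\Omega\colon B\times[0,\infty]\to[0,\infty]$ with $\Omega(b,0)=0$. Whenever $0<\Omega(b,r)<\infty$, \emph{each subset of $M_b$ of diameter at most $r$ lies in the interior of a ball of diameter less than $\Omega(b,r)$.}

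\begin{lem}\label{hull}
Let $G\subset O$ be open subsets of $E$. Suppose that each $O_b$ lies in an open subset of $M_b$ homeomorphic to $\R^3$, and that each sphere in $G_b$ bounds a ball in $O_b$. Then the union $\widehat G$ of $G$ and all these balls is open and has irreducible fibers.
\end{lem}

\begin{proof}
A transport of one of these balls is again one of them, so $\widehat G$ is open.

Let $S\subset\widehat G_b$ be a sphere. Finitely many spheres in $G_b$ together enclose the compact set $S\setminus G_b$. Make them disjoint by surgeries along innermost disks. A point outside $G_b$ enclosed by a sphere is enclosed by one of the two spheres resulting from a surgery on it. So $S\setminus G_b$ lies in finitely many disjoint balls with boundaries in $G_b$. An isotopy of $\widehat G_b$ supported near these balls moves $S$ off them and into $G_b$. Hence $S$ bounds a ball in $\widehat G_b$.
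\end{proof}

A \emph{sheaf} will mean a sheaf of spaces in the sense of \cite{HTT}, without hypercompletion. Limits and colimits of sheaves are homotopy limits and colimits. A \emph{sheaf of groupoids} is a 1-truncated sheaf. We write $|X_\bullet|$ for the colimit of a semisimplicial sheaf. A sheaf is \emph{subterminal} if it is represented by an open subset of the base. We use these standard facts.

\begin{itemize}
\item[(S1)] Sheafification, restriction to a subspace, and passage to a stalk preserve colimits and finite limits. Colimits commute with pullback. A presheaf of aspheric spaces sheafifies to a sheaf of groupoids, and sheaves of groupoids are closed under finite limits \cite[\S\S5.5.6, 6.1--6.3]{HTT}.
\item[(S2)] A map between sheaves \emph{of groupoids} is an equivalence if it is one on all stalks \cite[\S6.5]{HTT}.
\item[(S3)] A map of sheaves is an equivalence if its restrictions to an open set and to the complementary closed set are equivalences \cite[\S7.3.2]{HTT}, \cite[Lemma A.5.11]{HA}.
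\item[(S4)] A map of sheaves over $X$ is an equivalence if its pullbacks along local sections of $X$ are equivalences. It suffices to use sections whose germs meet all components of all stalks of $X$ \cite[\S\S6.2.3, 7.2.1]{HTT}.
\item[(S5)] The spaces of continuous sections of an open subset of $B\times H$ over the open subsets of $B$ form a sheaf \cite[\S7.1.3]{HTT}.
\end{itemize}

Statement (S2) is false for general sheaves, and a pushout of sheaves of groupoids need not be a sheaf of groupoids. Equivalences will be tested on stalks only in the situation of (S2).

\begin{defin}
A space $Z$ over $B$ is \emph{locally simple} if $Z\to B$ is open and each neighborhood $N'$ of a point of $Z$ contains a neighborhood $N$ of that point with the following property. For every $b$, any two points of $N_b$ are joined by a path in $N'_b$, and any loop in $N_b$ contracts in $N'_b$.
\end{defin}

Open subsets of $E$ are locally simple. The class of locally simple spaces is closed under passage to open subsets, disjoint unions and finite products over $B$. We do not require these spaces to be Hausdorff.

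\begin{lem}\label{Pi}
There is a functor $\Pi$ from locally simple spaces over $B$ to sheaves of groupoids such that $\Pi(Z)_b$ is naturally equivalent to the fundamental groupoid of $Z_b$. Moreover:
\begin{itemize}
\item[(a)] Continuous sections of $Z$ and their homotopies naturally define objects and morphisms of $\Pi(Z)$.
\item[(b)] Let $N\subset N'$ be open in $Z$. Suppose that any two points of $N_b$ are joined in $N'_b$ and that loops in $N'_b$ contract in $Z_b$, for all $b$. Then $\Pi(Z)$ has a section over the image of $N$ whose value at $b$ is represented by any point of $N_b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of homotopy classes of paths in the fibers of $Z$. Subdivide a path $\gamma$ in $Z_b$ into pieces lying in small open subsets of $Z$. Two points of one fiber, close enough to the ends of $\gamma$, are joined in that fiber by a path passing through the same open sets. By the condition on loops, its class does not depend on the choices. Subdividing a homotopy shows that the germ of this construction depends only on the class of $\gamma$. These germs topologize $\mathcal P$ so that $\mathcal P\to Z\times_BZ$ is a local homeomorphism. Composition of paths is continuous, and so are the maps induced by mappings over $B$.

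For open $B'\subset B$ define a groupoid as follows. An object is an open surjection $N\to B'$ of spaces together with a continuous map $a\colon N\times_BN\to\mathcal P$ over $B$ satisfying $a(u,v)a(v,w)=a(u,w)$. A morphism $(N,a)\to(N',a')$ is a continuous map $m\colon N\times_BN'\to\mathcal P$ over $B$ satisfying
\[
a(u,v)\,m(v,v')\,a'(v',u')=m(u,u').
\]
These groupoids form a presheaf, strictly functorial in $Z$. Let $\Pi(Z)$ be its sheafification. For (a) take $N=B'$. For (b) let $a(u,v)$ be the class of any path from $u$ to $v$ in a fiber of $N'$.

By (b), every point of $Z_b$ represents a germ of an object. Next, prescribe a value of $m$ at one pair over $b$. Since $\mathcal P\to Z\times_BZ$ is a local homeomorphism, it extends uniquely to a neighborhood of that pair and satisfies the displayed identity on a smaller neighborhood. The identity then extends it uniquely over a neighborhood of $b$. The extension is continuous because $N$ and $N'$ are open over $B$. This identifies the stalk.
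\end{proof}

By (S2), $\Pi$ preserves disjoint unions and finite products. For an aspheric polyhedron $F$, it takes $B\times F$ to the constant sheaf with value $F$.

\section{Aspheric approximations}

We use the Kan--Thurston theorem \cite{KT} in the following form \cite{Ma,Le}. For each simplicial complex $L$ there are a polyhedron $T(L)$ and a mapping $t\colon T(L)\to L$. To each subcomplex $L'$ corresponds an aspheric subpolyhedron $T(L')$, which $t$ maps into $L'$ by a homology equivalence. The correspondence preserves unions and intersections, and $T(L')$ is compact if $L'$ is finite.

\begin{lem}\label{necklace}
For every control function $\theta$ there is a closed $\theta$-fine set $C\subset E$ with the following properties.
\begin{itemize}
\item[(a)] Every sphere in $M_b\setminus C$ contracts within its $\theta(b)$-neighborhood in $M_b$.
\item[(b)] Let $U\subset E\setminus C$ and $V\subset E$ be open, and let $V$ be $\theta'$-fine. If the pushout of
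\[
\Pi(U)\longleftarrow\Pi(U\cap V)\longrightarrow\Pi(V)
\]
has a global section, then there is a mapping $s\colon B\to H$ with $\dist(s(b),U_b\cup V_b)<\theta(b)+\theta'(b)$ for all $b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta<\theta$ be a small control function. Take a locally finite open cover of $E$ whose members meeting $M_b$ have diameter less than $\zeta(b)$. Let $L$ be its nerve and $\kappa\colon E\to L$ a canonical mapping. Choose a point in each member, extend affinely to $f\colon L\to H$, and put $g=f\circ t$. For $A\subset M_b$, let $L_A$ be the finite subcomplex of simplices whose members have a common point in $A$. Then $f(L_A)$ and $g(T(L_A))$ lie in the $\zeta$-neighborhood of $A$.

Attach to $T(L)$ a separate cone over $T(\tau)$ for each simplex $\tau$ of $L$, and call the result $K$. Let $K(\sigma)$ be the union of the cones indexed by the faces $\tau\subset\sigma$. Collapsing the cone over $T(\sigma)$ turns $K(\sigma)$ into a bouquet of suspensions of connected acyclic polyhedra. So $K(\sigma)$ is contractible, and there is a mapping $L\to K$ taking each $\sigma$ into $K(\sigma)$. Let $\varphi\colon E\to K$ be its composition with $\kappa$.

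Let $C$ be the preimage under $\varphi$ of the set of apexes of the cones. The preimage of the apex indexed by $\tau$ lies in every member of $\tau$. These closed preimages are disjoint and form a locally finite family. So $C$ is closed and $\theta$-fine. Retracting the punctured cones to their bases gives a mapping $\psi\colon E\setminus C\to T(L)$ with $\psi(x)\in T(L_{\{x\}})$.

(a) If $S\subset M_b\setminus C$ is a sphere, then $\psi|_S$ is null-homotopic in the aspheric polyhedron $T(L_S)$. Since $g\psi$ is $\zeta$-close to the inclusion, $S$ contracts in its $\zeta$-neighborhood in $H$. Triangulate the contraction finely, move the images of the vertices to nearest points of $S$, and extend over the skeleta of dimensions 1, 2, 3 inside small balls of $M_b$. The resulting contraction is controlled by three applications of $\Omega$. This proves (a) if $\zeta$ is small enough.

(b) For open $G\subset E$, let $\Xi_G$ be the space of components of the fibers of $G$, with the quotient topology. The projection $\Xi_G\to B$ is a local homeomorphism. A simplex of $L_w$ belongs to $L_{w'}$ for all $w'$ near $w$ in $\Xi_G$. Hence
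\[
T_G=\{(w,y)\in\Xi_G\times T(L)\mid y\in T(L_w)\}
\]
is locally simple: its points have arbitrarily small neighborhoods whose nonempty fibers are cones. If $G$ misses $C$, then $\psi$ defines a mapping $G\to T_G$ over $B$.

For a section $w$ of $\Xi_G$ over a nonempty open set $B'$, put $L_w=\bigcap_{b\in B'}L_{w(b)}$. Define presheaves of spaces by
\[
\mathcal T_G(B')=\coprod_w T(L_w),\qquad
\mathcal C_G(B')=\coprod_w\conv f(L_w).
\]
Their values are aspheric. If $B'$ is a small enough neighborhood of $b$, then $L_w=L_{w(b)}$. So the natural maps $\mathcal T_G\to\Pi(T_G)$ and $\mathcal C_G\to\Pi(\Xi_G)$ are equivalences on stalks. By (S2) they become equivalences after sheafification. We obtain a commutative diagram
\[
\begin{array}{ccccc}
\Pi(U)&\leftarrow&\Pi(U\cap V)&\to&\Pi(V)\\
\downarrow&&\downarrow&&\downarrow\\
\Pi(T_U)&\leftarrow&\Pi(T_{U\cap V})&\to&\Pi(\Xi_V)\\
\uparrow&&\uparrow&&\uparrow\\
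\mathcal T_U&\leftarrow&\mathcal T_{U\cap V}&\overset{g}\to&\mathcal C_V
\end{array}
\]
in which the two lower rows have the same sheafified pushout.

Use $g$ and the inclusions of the convex hulls in $H$ to regard points of the bottom row as constant sections of the open set
\[
\{(b,y)\in B\times H\mid\dist(y,U_b\cup V_b)<\theta(b)+\theta'(b)\}.
\]
These assignments agree on $\mathcal T_{U\cap V}$. By (S5), the pushout of the top row therefore maps to the sheaf of continuous sections of this set.
\end{proof}

\section{Separating surfaces in 3-space}

We need four results about 3-manifolds. Incompressible surfaces are assumed to have no sphere components. Spaces of embeddings are simplicial sets of locally flat families.

\begin{itemize}
\item[(T1)] The homeomorphism group of a compact manifold is locally contractible. Embeddings of a neighborhood of a closed surface which are close to the inclusion agree on that surface with ambient homeomorphisms, supported near it and depending continuously on the embedding. In particular, isotopy extension holds with parameters \cite{EK}.

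\item[(T2)] Let $N$ be a compact connected orientable irreducible 3-manifold with $\partial N\ne\emptyset$. Then $\pi_i\Homeo(N\text{ rel }\partial N)=0$ for $i\ge1$. For a closed connected orientable incompressible surface $\Sigma\subset\Int N$, the map $\Homeo(\Sigma)\to\Emb(\Sigma,\Int N)$ is injective on $\pi_0$ and an isomorphism on $\pi_i$ for $i\ge1$. This is due to Hatcher and Ivanov \cite{H1,Iv}; see \cite[Theorems 1(a) and 2]{H3}. The smooth and topological versions agree by \cite{H2}.

\item[(T3)] In an orientable irreducible 3-manifold, homotopic closed connected orientable incompressible surfaces are isotopic, and they are parallel if they are disjoint. A closed connected incompressible surface in a product of an orientable surface and an interval is parallel to a level \cite[\S\S3, 5]{Wa}.

\item[(T4)] Let $S$ and $G$ be closed orientable incompressible surfaces in such a manifold, with nonempty transverse intersection. Suppose that $S$ can be isotoped off $G$. Then the closure of some component of $S\setminus G$ is parallel into $G$ across a product, pinched along its nonempty boundary, whose interior misses $G$ \cite[\S5]{Wa}; see also \cite[proof of Theorem 1, Steps 1 and 3]{H3}.
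\end{itemize}

An irreducible open set $W\subset\R^3$ is exhausted by compact irreducible submanifolds. Indeed, add to any compact submanifold those complementary components which lie in $W$. Thus (T2) applies to $W$, with compactly supported homeomorphisms.

\begin{defin}
A \emph{slab} is a triple $(J,W,U)$, where $U\subset\R^3$ is an irreducible open set, $J\subset U$ is a nonempty continuum, and $W\subset U\setminus J$ is an irreducible open set. A \emph{region} of the slab is a compact connected irreducible 3-submanifold $Q\subset U$ with $J\subset\Int Q$ and $\partial Q\subset W$. A \emph{chain} is a sequence of regions $Q_0,\dots,Q_k$ with $Q_i\subset\Int Q_{i+1}$.
\end{defin}

Isotopies in a slab are compactly supported in $W$. We write $Q\le Q'$ if $Q$ is isotopic into $\Int Q'$. This relation is reflexive and transitive.

A chain divides the slab into $k+2$ \emph{gaps}:
\[
(J,\,W\cap\Int Q_0,\,\Int Q_0),\quad
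(Q_{i-1},\,W\cap(\Int Q_i\setminus Q_{i-1}),\,\Int Q_i),\quad
(Q_k,\,W\setminus Q_k,\,U).
\]
Each gap is a slab. For example, a sphere in $W\cap(\Int Q_i\setminus Q_{i-1})$ bounds a unique ball in $\R^3$. This ball lies in $W$ and in $Q_i$. It misses $J$, and hence misses the connected set $Q_{i-1}$. The regions of a gap are exactly the regions which can be inserted into the chain at that place.

No boundary component of a region $Q$ is a sphere. Otherwise $Q$ would be a ball, and would lie in $W$. We define the \emph{complexity} of $Q$ as
\[
c(Q)=(x(Q),n(Q)),
\]
where $x(Q)=-\chi(\partial Q)\ge0$ and $n(Q)$ is the number of components of $\partial Q$. Complexities are well ordered lexicographically. A region is \emph{minimal} if it has the least complexity in its slab.

For a closed connected surface $\Sigma\subset W$, let $\Sigma^\vee$ be its closed side in $S^3=\R^3\cup\{\infty\}$ which misses $J$. Call $\Sigma$ \emph{nontrivial} if $\Sigma^\vee\not\subset U$. The set $\Sigma^\vee\setminus U$ is an isotopy invariant, and spheres are trivial. For disjoint surfaces, the sets $\Sigma^\vee$ are disjoint or nested.

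Let $N\subset U$ be a compact 3-submanifold with $J\subset\Int N$ and $\partial N\subset W$. Take its component containing $J$, and add $\Sigma^\vee$ for each trivial boundary component $\Sigma$ of that component. Denote the result by $N^\flat$. It is a region, because a ball in $U$ contains none of its complementary components. The operation $N\mapsto N^\flat$ preserves inclusions. A region $Q$ is \emph{reduced} if $Q=Q^\flat$.

\begin{lem}\label{descent}
\begin{itemize}
\item[(a)] A minimal region is reduced, and its boundary is incompressible in $W$.
\item[(b)] Let $Q,Q'$ be minimal, with boundaries meeting transversely in curves which bound no disks in them. Then $(Q\cap Q')^\flat$ is minimal.
\item[(c)] If all regions of a chain have the same nonminimal complexity $\lambda$, then some gap of the chain has a region of complexity less than $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
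Say that $Q$ \emph{descends} if it contains, or is contained in, a region of smaller complexity. Using a collar, the two regions can then be made into a chain.

If $Q$ is not reduced, it descends to $Q^\flat$. Suppose that $Q$ is reduced and $\partial Q$ is compressible in $W$. Add or delete a neighborhood of a compressing disk to obtain $N$. A sphere in $\partial N$ would be homologous in $W$ to a nontrivial torus, and hence nontrivial, which is impossible. So $x(N^\flat)<x(Q)$, and $Q$ descends to $N^\flat$. This proves (a).

Now let $Q$ be reduced with incompressible boundary, and let $Q'$ be minimal. Isotopies of $Q'$ across balls remove all intersection curves of the boundaries which bound disks. Put $A=(Q\cap Q')^\flat$ and $A'=(Q\cup Q')^\flat$. The curves cut the two boundaries into pieces of nonpositive Euler characteristic, and each piece is used at most once in $\partial A$ and $\partial A'$ together. Therefore
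\[
x(A)+x(A')\le x(Q)+x(Q').
\]
Also $n(A)\le n(Q')$. Indeed, $A\subset Q'$, and each complementary component of $A$ contains a point outside $U$, hence a complementary component of $Q'$.

If $x(Q)=x(Q')$, these inequalities show that $A$ is minimal, which proves (b). If $x(Q)>x(Q')$, one of $x(A),x(A')$ is less than $x(Q)$. Thus every nonminimal region descends.

For (c), apply this to $Q_0$. Either the first gap has a region of smaller complexity, or the slab outside $Q_0$ has one. In the latter case continue in that slab with the rest of the chain.
\end{proof}

\begin{lem}\label{meet}
Let $Q,Q'$ be minimal regions whose boundaries meet transversely in the least number of curves possible in their isotopy classes. Then $A=(Q\cap Q')^\flat$ is minimal, and $R\le A$ for every minimal region $R$ with $R\le Q$ and $R\le Q'$.
\end{lem}

\begin{proof}
No intersection curve bounds a disk in either boundary, so $A$ is minimal by Lemma \ref{descent}. Put $F=\partial Q$, $G=\partial Q'$ and $S=\partial R$. Choose $R\subset\Int Q$ in its isotopy class so that $S\cap G$ has the fewest curves.

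Suppose that $S\cap G\ne\emptyset$, and take a pinched product $D$ from (T4). Pushing $D$ across $G$ removes from any surface its intersection curves lying in $D\cap G$, and creates no others. Since $F$ misses $S$, the choice of $F$ and $G$ implies that $F$ misses $\partial D$. A handlebody contains no closed incompressible surface, so $F$ misses $D$. The push can therefore be applied to $S$ inside $Q$, contrary to the choice of $R$. Hence $S\cap G=\emptyset$.

Let $G_1$ be a component of $G$. Since $R\le Q'$, there are a component $S_1$ of $S$ and a surface $G_2$ isotopic to $G_1$ with $G_2^\vee\subset\Int S_1^\vee$. So $S_1^\vee$ and $G_1^\vee$ share a point outside $U$, and they are nested. If $S_1^\vee\subset G_1^\vee$, then $S_1$ lies between $G_1$ and $G_2$, and it is parallel to $G_1$ by (T3). No other component of $S$ or $G$ lies between $S_1$ and $G_1$, since distinct boundary components of a reduced region are not isotopic. Push $S_1$ across $G_1$. This only shrinks $R$.

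After treating every $G_1$ we have $R\subset Q\cap Q'$, and hence $R\subset A$.
\end{proof}

Let $\mathcal E_k$ be the simplicial set of chains $Q_0,\dots,Q_k$ with parametrized boundaries. A region is determined by its boundary, so $\mathcal E_k$ is a union of components of spaces of embeddings of closed surfaces in $W$. Let $\mathcal E_k^{\min}$ be the part where all regions are minimal. A map of spaces is called a \emph{monomorphism} if it is a weak equivalence onto a union of components.

\begin{lem}\label{spaces}
\begin{itemize}
\item[(a)] The space $\mathcal E_k$ is aspheric.
\item[(b)] The map $\mathcal E_k^{\min}\to(\mathcal E_0^{\min})^{k+1}$ is a monomorphism. Its image consists of the components where $Q_0\le\dots\le Q_k$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $F$ be the union of the boundaries of a chain. By (T1), the group of compactly supported homeomorphisms of $W$ fibers over a union of components of $\mathcal E_k$ containing this chain. The fiber is the subgroup fixing $F$ pointwise. Exhaust $W$ by compact irreducible submanifolds containing $F$ in their interiors. Since the gaps are slabs, the pieces into which $F$ cuts these submanifolds are irreducible. By (T2), both groups have weakly contractible components. This proves (a).

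(b) Let $F\subset W$ be a disjoint union of nontrivial incompressible surfaces. Let $W_1$ be the intersection of $W$ with a component of $S^3\setminus F$. It is irreducible, and its components are $\pi_1$-injective in $W$. We claim that, for connected $\Sigma$, the space of incompressible embeddings $\Sigma\to W_1$ maps to $\Emb(\Sigma,W)$ by a monomorphism.

By (T2), only injectivity on $\pi_0$ needs proof. Let $e,e'\colon\Sigma\to W_1$ be isotopic in $W$. Lift the isotopy to the covering $\widetilde W$ associated with $e_*\pi_1(\Sigma)$, and let $\tilde e,\tilde e'$ be its ends. Both are homotopy equivalences.

Suppose that the preimage of $F$ separates their images. Then these images cobound a compact connected submanifold $N$, which meets the preimage of some component $F_0$ of $F$. The number of points of $N$ over a point of $S^3$ is locally constant off $e(\Sigma)\cup e'(\Sigma)$. It is therefore positive on the entire side of $F_0$ opposite to $W_1$. This is impossible, because both sides of $F_0$ contain points outside $W$.

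So both lifts lie in one component of the preimage of $W_1$. This component is aspheric, and its inclusion in $\widetilde W$ is an isomorphism on $\pi_1$, hence a homotopy equivalence. Thus $e$ and $e'$ are homotopic in $W_1$. By (T3), $e'$ is isotopic in $W_1$ to $e\circ f$ for some homeomorphism $f$ of $\Sigma$. By (T2) in $W$, the map $f$ is isotopic to the identity. This proves the claim.

Consider tuples of disjoint nontrivial incompressible connected surfaces $\Sigma_i$, with a prescribed pattern of inclusions among the sets $\Sigma_i^\vee$. The pattern determines the component of the complement of the preceding surfaces in which the last surface lies. By the claim, (T1) and induction, the space of such parametrized tuples maps to $\prod_i\Emb(\Sigma_i,W)$ by a monomorphism.

For a chain of minimal regions the pattern is determined by the isotopy classes. Namely, for $\Sigma\subset\partial Q_i$ and $\Sigma'\subset\partial Q_j$ with $i<j$, the set $\Sigma^\vee$ contains $(\Sigma')^\vee$ if they share a point outside $U$, and misses it otherwise. So both spaces in (b) map by monomorphisms to the products of embedding spaces of the boundary components. Hence the map between them is a monomorphism. The description of its image follows from isotopy extension.
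\end{proof}

\section{Families of separating surfaces}

\begin{defin}
A \emph{family of slabs} consists of a closed set $J$ and open sets $W,U$ in $E$ such that, for every $b$, the triple $(J_b,W_b,U_b)$ is a slab in an open subset of $M_b$ homeomorphic to $\R^3$, and has at least one region.

A \emph{framed region} over $b$ is a pair $(Q,h)$, where $Q\subset M$ is a compact submanifold and $h\colon M\to M_b$ is a homeomorphism taking $Q$ to a region.
\end{defin}

Fix a family of slabs. Let $Y_k$ be the space of tuples of $k+1$ framed regions over one point which form a chain. Here $Q$ varies discretely and the frames $h$ vary in $C(M,H)$. Omitting regions makes $Y_\bullet$ a semisimplicial space over $B$.

The space of all homeomorphisms $M\to M_b$, $b\in B$, is locally simple. Indeed, it is open over $B$ by regularity. If two frames $h,h'$ of one fiber are close to a given frame, then $h^{-1}h'$ is close to the identity of $M$, and (T1) provides the small paths and contractions. The space $Y_k$ is open in a disjoint union of fiber powers of this space, so it is locally simple too. Put
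\[
X_k=\Pi(Y_k).
\]
A framed chain over $b$ determines a germ of a section of $X_k$ by Lemma \ref{Pi}(b). Its values at nearby points are represented by transports of that chain.

Let $\xi$ be a section of $X_k$ over an open subset of $B$, and choose one of the $k+2$ places in the chain. Let $G_n$ be the fiber over $\xi$ of the map $X_{k+n+1}\to X_k$ which omits $n+1$ consecutive regions at that place. We call $G_\bullet$ a \emph{gap sheaf}. The sheaf $X_\bullet$ itself counts as the gap sheaf of the empty chain.

\begin{lem}\label{link}
The stalk $(G_n)_b$ is the fundamental groupoid of the space of framed chains of $n+1$ regions in the chosen gap of a chain representing $\xi(b)$. For any face map $X_l\to X_k$, the fiber over $\xi$ is the product of the corresponding terms of the gap sheaves of $\xi$.
\end{lem}

\begin{proof}
After passage to singular complexes, $(Y_l)_b\to(Y_k)_b$ is pulled back from a map to $\mathcal E_k$. The source of that map records parametrized boundaries for the retained regions and frames for the omitted ones. It is a Kan fibration by (T1).

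By Lemma \ref{spaces}(a), the boundary homomorphism from $\pi_2((Y_k)_b)$ to $\pi_1$ of the fiber vanishes. So passage to fundamental groupoids preserves the fiber. That fiber is the product of the spaces of framed chains in the separate gaps. The second assertion now follows from (S2).
\end{proof}

\begin{thm}\label{contractible}
For every family of slabs, $|X_\bullet|$ is the terminal sheaf on $B$.
\end{thm}

\begin{proof}
Complexity is locally constant on $Y_0$. So each term of a gap sheaf is a disjoint union indexed by the complexities of the regions. Let $G^{\le\lambda}_\bullet$ and $G^{<\lambda}_\bullet$ be the parts where all regions in the gap satisfy the indicated bound. We prove by transfinite induction on $\lambda$ that
\[
|G^{\le\lambda}_\bullet|\text{ is subterminal for every gap sheaf }G_\bullet.
\tag{$*$}
\]
This suffices, because a filtered colimit of subterminal sheaves is subterminal and every fiber has a region.

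By induction, $|G^{<\lambda}_\bullet|$ is represented by the open set $B_0$ of points where the gap has a region of complexity less than $\lambda$. Let $B_1$ be the set where its minimal complexity equals $\lambda$. The sheaf $|G^{\le\lambda}_\bullet|$ maps to the sheaf represented by the open set $B_0\cup B_1$. By (S3), it suffices to show that it is terminal over $B_0$ and over $B_1$.

\smallskip
\emph{Over $B_0$.} Call a region \emph{high} if its complexity is $\lambda$, and \emph{low} if its complexity is smaller. Let $F_k$ be the realization of the part of $G^{\le\lambda}_\bullet$ with at most $k+1$ high regions. Thus $F_{-1}=|G^{<\lambda}_\bullet|$ is terminal.

Let $D_k\subset G_k$ consist of the chains of high regions. The chains with $k+1$ high and $n+1$ low regions form, as $n$ varies, a semisimplicial sheaf over $D_k$. Denote its realization by $L_k$. Then $F_k$ is obtained from $F_{k-1}$ by attaching $\Delta^k*L_k$ along $\partial\Delta^k*L_k$, where the joins are formed over $D_k$. For semisimplicial spaces this is seen by separating the barycentric coordinates of the high and low vertices. The description is natural, so it holds for presheaves, and then for sheaves by (S1).

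Pull $L_k$ back along a local section of $D_k$. By Lemma \ref{link}, the result is the join of the realizations of the low parts of $k+2$ gap sheaves. These are subterminal by induction. The join of subterminal sheaves is represented by the union of the corresponding open sets. By Lemma \ref{descent}(c), this union is the whole domain of the section.

Hence $L_k\to D_k$ is an equivalence by (S4). It follows that both joins above are equivalent to $D_k$, and that $F_{k-1}\to F_k$ is an equivalence. So $|G^{\le\lambda}_\bullet|$ is terminal over $B_0$.

\smallskip
\emph{Over $B_1$.} Restrict all sheaves to $B_1$ and put $A=G_0^{\le\lambda}$. All regions under consideration are now minimal. The map from framed regions to $\mathcal E_0$ is a fibration by (T1). So Lemmas \ref{spaces}(b) and \ref{link}, together with (S2), identify $G_n^{\le\lambda}$ with the subsheaf of $A^{n+1}$ given by $a_0\le\dots\le a_n$.

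For a subsheaf $A'\subset A$, let $N(A')$ be the realization of the semisimplicial sheaf of such sequences in $A'$. If $A'$ has a section which is a least element in every stalk, or a greatest element in every stalk, then $N(A')$ is terminal. Indeed, adjoining this section to each sequence gives an extra degeneracy.

We must show that $N(A)$ is terminal. This is a local question, so assume that $A$ has a section $u$. Consider the bisemisimplicial sheaf of sequences
\[
a'_0\le\dots\le a'_m\le a_0\le\dots\le a_n,\qquad a'_m\le u.
\]
Realize first in $n$. Over a local section $(a'_0,\dots,a'_m)$ we get $N(A_{\ge a'_m})$, which is terminal. So the total realization is $N(A_{\le u})$, which is also terminal. Now realize first in $m$. By (S4), the total realization is $N(A)$, provided that
\[
N(A_{\le u}\cap A_{\le v})\text{ is terminal for every local section }v\text{ of }A.
\tag{$**$}
\]

To prove $(**)$, let $\iota(b)$ be the least number of intersection curves of the boundaries of regions representing $u(b)$ and $v(b)$. Transport preserves a given position. Hence $\iota$ is upper semicontinuous and locally takes finitely many values. By (S3) we may restrict to a subspace where it is constant.

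Fix $b$ in this subspace and choose representatives $Q,Q'$ realizing $\iota(b)$. A frame for the minimal region $R=(Q\cap Q')^\flat$ determines a local section of $A$. Let $h$ be a transport to a nearby point of the subspace. Then $h(Q)$ and $h(Q')$ again have the least possible number of intersection curves. The region $h(R)$ is obtained from the component of $h(Q)\cap h(Q')$ containing the continuum of the gap by filling complementary components. It has complexity $\lambda$, so it is minimal and hence reduced. Therefore
\[
h(R)=(h(Q)\cap h(Q'))^\flat.
\]
By Lemma \ref{meet}, our local section is a greatest element of $A_{\le u}\cap A_{\le v}$ in all nearby stalks. This proves $(**)$ and completes the induction.
\end{proof}

\section{Fibrations with 3-manifold fibers}

As in \cite{BCS}, a section will be a limit of successive approximations. The essential point is that the size of each correction does not depend on the accuracy it achieves. Put $\Phi(b,r)=r+\Omega(b,2r)$, and let $\Phi^j$ be the $j$-th iterate of $\Phi$ in the variable $r$.

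\begin{pro}\label{improve}
Let $s$ be a $\delta$-section, where $\Phi^{10}(b,\delta(b))<\infty$ for all $b$. Then for every control function $\eta$ there is an $\eta$-section $s'$ with
\[
\|s'(b)-s(b)\|<\Phi^{10}(b,\delta(b))\quad\text{for all }b.
\]
\end{pro}

\begin{proof}
For $1\le j\le11$ put $r_j(b)=\Phi^{j-1}(b,\delta(b))$ and
\[
O_j=\{x\in E\mid\|x-s(p(x))\|<r_j(p(x))\}.
\]
Define $\bar O_j$ by the nonstrict inequality. For $j\le10$, the set $(\bar O_j)_b$ lies in the interior of a ball $\beta_j\subset(O_{j+1})_b$. No continuity of these balls in $b$ is required. In each fiber we identify $\Int\beta_{10}$ with $\R^3$. By Lemma \ref{Pi}(b), applied to $O_1\subset O_2\subset O_3$, the sheaf $\Pi(O_3)$ has a global section.

Choose a control function $\theta'$ with $2\theta'<\eta$ and $2\theta'<r_{j+1}-r_j$ for all $j$. Require also that each $(O_1)_b$ contain a ball having a point at distance greater than $10\theta'$ from its boundary. Choose $\theta<\theta'$ with $\Omega(b,\theta(b))<\theta'(b)$, and take $C$ from Lemma \ref{necklace}. By part (a) of that lemma, the boundary of the ball just mentioned cannot miss $C$. So \emph{$C$ meets every $(O_1)_b$}.

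\smallskip
\emph{Step 1. There is an open set $U\subset O_{10}\setminus C$ with connected irreducible fibers such that $\bar O_6\setminus U$ is $\theta'$-fine.}

Let $C'$ be a closed $\theta$-fine neighborhood of $C$. Choose $d<\theta$ as in Lemma \ref{fine}(b) for $C'$, with $d(b)<\dist(C_b,M_b\setminus\Int C')$. Let $C''$ be given by Lemma \ref{necklace} for $d$. Then $\Delta=C'\cup C''$ is closed and $\theta$-fine. A sphere in $(O_9)_b\setminus\Delta$ contracts in its $d$-neighborhood, which lies in $\R^3\setminus C$. So it encloses no point of $C$.

Let $G$ be the union of those components of the sets $(O_9)_b\setminus\Delta$ which contain a path in $O_7$ of diameter greater than $\theta'$. Transport of paths shows that $G$ is open.

Fix $b$ and consider the compact set $D=S^3\setminus((O_9)_b\setminus\Delta)$. Its components meeting $\beta_7$ are components of $\Delta_b$. Cover $D$ by finitely many disjoint compact connected submanifolds $D_i$, so that those meeting $\beta_7$ have diameter less than $\theta$. Add to each of the latter its bounded complementary components. The resulting sets are disjoint or nested, and have diameter less than $\theta'$. Let $D'$ be their union.

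No single $D_i$ separates two points of $\beta_7\setminus D'$ in $S^3$. By Alexander duality, neither does their union. So $\beta_7\setminus D'$ lies in one component $G'$ of $(O_9)_b\setminus\Delta$, and no other component belongs to $G$. The set $(O_1)_b$ contains two paths of diameter greater than $\theta'$ at mutual distance greater than $\theta'$. Both meet $G'$. A path joining them in $G'$ has an initial part in $O_2$ of diameter greater than $\theta'$. Hence $G_b=G'$.

Thus $G$ has connected fibers and $\bar O_6\setminus G$ is $\theta'$-fine. The set $U=\widehat G$ from Lemma \ref{hull} has the required properties.

\smallskip
\emph{Step 2. The first family of slabs.}

Let $F$ be a closed $\theta'$-fine neighborhood of $\bar O_6\setminus U$. The closed set $\bar O_6\setminus\Int F$ lies in $U$ and has nonempty fibers. By Lemma \ref{fine}(d), enlarge it to a closed set $J\subset U$ with connected fibers. The open set
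\[
V=O_6\setminus J
\]
lies in $F$, so it is $\theta'$-fine.

No ball in $U_b$ contains $J_b$. Otherwise its complement in $\R^3$ would contain a path from a point of $C\cap O_1$ to the outside of $O_6$. An initial part of this path would be a subset of $V_b$ of diameter greater than $\theta'$. Therefore $U_b\setminus J_b$ is irreducible. Regions exist: take $N^\flat$ for a compact manifold neighborhood $N$ of $J_b$ in $U_b$. So $(J,U\setminus J,U)$ is a family of slabs.

\smallskip
\emph{Step 3. The second family of slabs.}

Let $J'_b$ be the component of $(\bar O_4)_b$ containing $(\bar O_3)_b$. The union $J'$ of these sets is closed by Lemma \ref{fine}(c). Put
\[
U'=\widehat{O_5}\subset O_6,\qquad W_0=U'\setminus(J'\cup F),\qquad W'=\widehat{W_0}\subset U'.
\]
Since $W_0\subset J$ and regions are irreducible, \emph{$W'_b$ lies in the interior of every region of the first family over $b$}. In particular $W'$ misses $C$. A ball with boundary in $(W_0)_b$ either contains $J'_b$ or misses it, and $J'_b$ meets $C$. So $W'$ misses $J'$.

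The component of $J'_b\cup F_b$ containing $J'_b$ lies in $O_5$, because $F$ is $\theta'$-fine. It has a compact manifold neighborhood $N\subset O_5$ with boundary in $W_0$. Then $N^\flat$ is a region of $(J'_b,W'_b,U'_b)$. So $(J',W',U')$ is a family of slabs.

\smallskip
\emph{Step 4. A pushout square for each pair of chains.}

Let $Y_\bullet,X_\bullet$ and $Y'_\bullet,X'_\bullet$ belong to the two families. Consider an index $i=(m,S,n)$, where $S$ is a nonempty subset of $[m]=\{0,\dots,m\}$. Put $Y_i=Y_m\times_BY'_n$. A point of $Y_i$ gives chains $Q_0,\dots,Q_m$ and $P_0,\dots,P_n$ in one fiber. Define
\[
Z=P_0,\quad Z^-=P_0\cap Q_{\max S},\quad
Z^+=P_0\setminus\Int Q_{\min S},\quad Z^0=Z^-\cap Z^+.
\]
Then
\begin{equation}\label{inclusions}
(O_3)_b\subset Z=Z^-\cup Z^+,\qquad Z^-\subset U\cap O_6,\qquad Z^+\subset V.
\end{equation}

By Step 3, $\partial P_0\subset\Int Q_0$. So these four sets are compact manifolds, and $Z$ is the homotopy pushout of the other three. All four are aspheric. Indeed, $Z$ and $Z^-$ are irreducible. Each component of $Z^+$ has connected complement in $\R^3$, and so is irreducible. If $S$ has one element, $Z^0$ is a union of closed surfaces of positive genus. Otherwise $Z^0$ is a union of components of $Q_{\max S}\setminus\Int Q_{\min S}$, which is irreducible.

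As the point of $Y_i$ varies, these manifolds form subspaces $Z_i,Z_i^-,Z_i^+,Z_i^0$ of $Y_i\times_BE$. By (T1) they are bundles over $Y_i$ with simultaneous local trivializations. In particular they are locally simple over $B$. We claim that
\begin{equation}\label{square}
\begin{array}{ccc}
\Pi(Z_i^0)&\to&\Pi(Z_i^+)\\
\downarrow&&\downarrow\\
\Pi(Z_i^-)&\to&\Pi(Z_i)
\end{array}
\end{equation}
is a pushout of sheaves.

The frames parametrize all the surfaces involved. By (T2), each of the four bundles is therefore trivial over any singular 2-sphere in a fiber of $Y_i$. So passage to fundamental groupoids preserves the fibers of these bundles.

Take a point of $Y_i$, a trivializing neighborhood $N$ of it, and a local section of $\Pi(N)$ determined by that point. The trivialization maps the square of constant sheaves with values $Z^0,Z^-,Z^+,Z$ to the pullback of \eqref{square} along this section. At each corner this is a map of sheaves of groupoids which is an equivalence on stalks. By (S2) it is an equivalence. The constant square is a pushout by (S1), and the claim follows from (S4).

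\smallskip
\emph{Step 5. Passage to the colimit.}

Let $\mathcal P$ be the pushout of
\[
\Pi(U\cap O_6)\longleftarrow\Pi(U\cap V)\longrightarrow\Pi(V).
\]
By \eqref{inclusions} and \eqref{square} we have maps
\begin{equation}\label{cocone}
X_m\times X'_n\times\Pi(O_3)\simeq\Pi(Y_i\times_BO_3)
\longrightarrow\Pi(Z_i)\longrightarrow\mathcal P.
\end{equation}

Define a morphism $(m,S,n)\to(m',S',n')$ to be a pair of increasing injections $\alpha\colon[m']\to[m]$ and $[n']\to[n]$ with $S\subset\alpha(S')$. It acts by omitting regions, and it can only enlarge each of $Z,Z^-,Z^+,Z^0$. All the underlying diagrams of spaces commute strictly. So \eqref{cocone} is natural in $i$.

Forgetting $S$ is a Cartesian fibration from this category to the indexing category for bisemisimplicial objects; the Cartesian arrows are those with $S=\alpha(S')$. Its fibers are posets with a greatest element, so it is cofinal \cite[Lemma 4.1.3.2]{HTT}. Taking the colimit of \eqref{cocone} and using Theorem \ref{contractible} twice, we obtain
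\[
\Pi(O_3)\simeq|X_\bullet|\times|X'_\bullet|\times\Pi(O_3)\longrightarrow\mathcal P.
\]
Hence $\mathcal P$ has a global section. Lemma \ref{necklace}(b) gives a mapping $s'\colon B\to H$ with $\dist(s'(b),(O_6)_b)<2\theta'(b)$. This is an $\eta$-section, and $\|s'-s\|<r_7<r_{11}$.
\end{proof}

\begin{thm}\label{main}
Suppose that $p\colon E\to B$ is a topologically regular mapping of metric spaces whose fibers are compact 3-manifolds, possibly with boundary. Then each section of $p$ defined on a closed subset of $B$ extends to a neighborhood of that subset.
\end{thm}

\begin{proof}
The topological type of the fiber is locally constant, so we may assume that it is constant. If the fibers have boundary, put $u(x)=\dist(x,\partial M_{p(x)})$ and consider
\[
E'=\{(x,\pm u(x))\mid x\in E\}\subset E\times\R.
\]
An $\varepsilon$-homeomorphism of fibers changes $u$ by less than $2\varepsilon$. So $u$ is continuous and $E'\to B$ is topologically regular. Its fibers are the doubles of the fibers of $p$, and $E$ is a retract of $E'$ over $B$. Thus we may assume that the fibers are closed manifolds.

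Let $s$ be a section over a nonempty closed set $A$. Extend it to $s\colon B\to H$ by Dugundji's theorem. The function
\[
\rho(b)=\dist(s(b),M_b)+\dist(b,A)
\]
is continuous and vanishes exactly on $A$. Let $B'$ be the set of $b\notin A$ with $\Phi^{10}(b,\rho(b))<\infty$. Then $A\cup B'$ is a neighborhood of $A$, and $s_0=s|_{B'}$ is a $\rho$-section over $B'$.

Put $\varepsilon_0=\rho$. For $n\ge1$ choose control functions $\varepsilon_n$ on $B'$ with $\Phi^{10}(b,\varepsilon_n(b))<2^{-n}\rho(b)$. Proposition \ref{improve} gives successively $\varepsilon_n$-sections $s_n$ with
\[
\|s_{n+1}(b)-s_n(b)\|<\Phi^{10}(b,\varepsilon_n(b)).
\]
They converge locally uniformly on $B'$. The limit $s_\infty$ is a section of $p$, since the fibers are closed in $H$. Moreover,
\[
\|s_\infty(b)-s(b)\|\le\Phi^{10}(b,\rho(b))+\rho(b),
\]
and the right side tends to zero as $b$ tends to a point of $A$. So $s_\infty$ and $s|_A$ together form a continuous section over $A\cup B'$.
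\end{proof}

\begin{thm}
Every topologically regular mapping of metric spaces with compact 3-manifold fibers is a Hurewicz fibration.
\end{thm}

\begin{proof}
The pullback of $p$ along the projection $E\times B\to B$ is topologically regular. It has a tautological section over the graph of $p$, which is closed. By Theorem \ref{main} there is a mapping $\sigma$ from a neighborhood of this graph to $E$ such that
\[
p(\sigma(x,b))=b,\qquad\sigma(x,p(x))=x.
\]
Since $p$ is perfect, each point of $B$ has a neighborhood $B_0$ for which $\sigma$ is defined on $p^{-1}(B_0)\times B_0$. A path $\gamma$ in $B_0$ with $\gamma(0)=p(x)$ lifts to $t\mapsto\sigma(x,\gamma(t))$, continuously in $(x,\gamma)$. So $p$ is a Hurewicz fibration over $B_0$. By the uniformization theorem \cite{Hu}, it is a Hurewicz fibration over $B$.
\end{proof}

\begin{cor}
If $p\colon E\to B$ is a topologically regular mapping of compacta with 3-manifold fibers, then $E\times I^\infty\to B$ is a locally trivial bundle.
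\end{cor}

\begin{proof}
Embed $E$ in $B\times I^\infty$ over $B$. Apply Theorem \ref{main} to the pullback of $p$ to $B\times I^\infty$ and its tautological section over $E$. This shows that $E$ is a fiber-preserving retract of a neighborhood in $B\times I^\infty$. In other words, $p$ is an ANR-fibration with compact fibers. By the theorem of Toru\'nczyk and West \cite{TW}, such a fibration becomes a locally trivial bundle after multiplication by $I^\infty$.
\end{proof}

\end{document}
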